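# The duality of the twisted group algebra of the symmetric group and the queer supergroup in positive characteristic

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The Schur–Weyl duality between the symmetric group $\mathfrak S_k$ and $GL(n)$ is valid in every characteristic, by a theorem of C. De Concini and C. Procesi [7]. Over $\mathbb C$ it has a counterpart for projective representations. A. N. Sergeev [13] proved that a twisted group algebra $\mathcal B_k$ of the hyperoctahedral group and the Lie superalgebra $\mathfrak q(n)$ generate each other's supercentralizers on $W=(\mathbb C^{n|n})^{\otimes k}$. M. Yamaguchi [16, Th. 4.1] split off a Clifford algebra and obtained a duality between $\mathfrak q(n)$ and the twisted group algebra $\mathcal A_k$ of $\mathfrak S_k$, on certain subspaces $W^\varepsilon$ of $W$. Both proofs rest on semisimplicity.

In characteristic $p>2$ one replaces $\mathfrak q(n)$ by the supergroup $Q(n)$. J. Brundan and A. Kleshchev [3], [4] determined the supercentralizer of $\mathcal B_k$; see [8] for integral forms. The other half of the duality asks whether $\mathcal B_k$ gives all $Q(n)$-endomorphisms of $W$. Brundan, J. Comes and J. Kujawa [2, §4] record that this holds if $n\ge k$ or $p>k$, and leave the general case open. For $GL(m|n)$, K. Coulembier, P. Etingof, Kleshchev and V. Ostrik [6] showed that the analogous statement can fail. They left open whether it holds in all degrees when $m+n<p$.

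In this paper we show that the dualities of Sergeev and Yamaguchi hold in characteristic $p>2$ **if and only if**
$$
n<p\qquad\text{or}\qquad k<p(n+1)-\binom p2 \tag{0.1}
$$
(Theorems 4.3 and 4.4). For $n<p$ we also show that the commuting algebras have the same dimensions as over $\mathbb C$, and that all relations are generated in degree $\binom{n+2}2$.

In §2 we prove a lower bound for the degree of a simple module and a vanishing theorem on Grassmannians. In §3 we combine them to obtain the fundamental theorems of invariant theory for $Q(n)$ when $n<p$: a missing generator would have a degree too small for any simple module. We use the Koszul complex method of Kempf, Lascoux and Weyman [15], and a local cohomology argument of the kind used by C. Teleman [14]. In characteristic zero, the ideals which occur were described in [11], and super Grassmannians were related to determinantal syzygies in [12].

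In §4 we deduce the dualities. The idea of deriving a failure of surjectivity from a failure of injectivity is taken from [6]. In §5 we apply the same method to $GL(m|n)$. This answers the question of [6] affirmatively and settles surjectivity for all $m,n,k$ and $p>2$ (Theorem 5.1).

Throughout, $F$ is an algebraically closed field of characteristic $p>2$. Modules over supergroups are rational supermodules.

## 1. Preliminaries and notations

### A. The supergroup $Q(n)$

For a supercommutative $F$-algebra $\Lambda$, let $M_{a,c}(\Lambda)$ be the set of all $a\times c$ matrices over $\Lambda$, with entries not necessarily homogeneous. Then $M_{a,c}$ is an affine superspace, whose coordinates are the even and odd parts of the entries. The supergroup $G_a=Q(a)$ is the group of units of $M_{a,a}$. It is open and schematically dense in $M_{a,a}$, its even subgroup is $GL(a)$, and its Lie superalgebra is $\mathfrak q(a)$.

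We let $G_a$ act on functions by right translation. The linear functions on $M_{1,a}$ form the natural module $V_a\cong F^{a|a}$. A module is **polynomial** if the action extends to $M_{a,a}$.

### B. Weights

The weights of a $G_a$-module lie in $\mathbb Z^a$ and are permuted by $\mathfrak S_a$. We grade modules by the sum of the entries of a weight, and call a module **nonnegative** if all its weights lie in $\mathbb Z_{\ge0}^a$.

For $0\le c\le a$, let $e_cM$ be the sum of the weight spaces of $M$ whose weights are supported on the first $c$ coordinates. This is an exact functor to $G_c$-modules. Put $e_{-1}M=0$. If $L$ is simple and nonnegative, we write $|L|$ for its degree and define its **length** $l(L)$ as the least $c$ with $e_cL\ne0$.

A partition $\lambda$ is **$p$-strict** if $\lambda_i=\lambda_{i+1}$ implies $p\mid\lambda_i$. It is **restricted** if moreover $\lambda_i-\lambda_{i+1}\le p$ for all $i$, with strict inequality when $p\mid\lambda_i$.

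### C. The superalgebras $\mathcal A_k$ and $\mathcal B_k$

Let $\mathcal C_k$ be the Clifford superalgebra on anticommuting odd involutions $\tau_1,\dots,\tau_k$. Put $\mathcal B_k=\mathcal C_k\rtimes\mathfrak S_k$, and write $\sigma_j$ for the simple transpositions. The elements $\gamma_j=(\tau_j-\tau_{j+1})\sigma_j/\sqrt2$ anticommute with all the $\tau_i$ and generate a copy of $\mathcal A_k$. We have
$$
\mathcal B_k=\mathcal C_k\mathbin{\dot\otimes}\mathcal A_k ,\tag{1.1}
$$
where $\dot\otimes$ is the supertensor product. This is [16, Th. 3.2], whose proof works over $F$.

Let $n,k\ge1$, $V=V_n$ and $W=V^{\otimes k}$. Let $\mathcal U_n$ be the distribution superalgebra of $G_n$, which over $\mathbb C$ is the enveloping algebra of $\mathfrak q(n)$. Denote its action on $W$ by $\Theta$. Writing $\operatorname{End}^{\cdot}$ for supercentralizers, we have $\operatorname{End}^\cdot_{\mathcal U_n}(W)=\operatorname{End}^\cdot_{G_n}(W)$ [4]. An odd involution $\tau$ of $V$ supercommutes with $G_n$. Together with the signed permutations of the factors, it defines
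$$
\Psi_k:\mathcal B_k\longrightarrow\operatorname{End}^\cdot_{G_n}(W).
$$

Let $g_\lambda$ be the number of standard shifted tableaux of shape $\lambda$, and put
$$
D(n,k)=\sum_\lambda 2^{\,k-l(\lambda)}g_\lambda^2 ,
$$
summed over the strict partitions $\lambda$ of $k$ with $l(\lambda)\le n$ parts. If $k<\binom{n+2}2$, then $D(n,k)=k!$.

**Theorem 1.1** [13]. *Over $\mathbb C$, the map $\Psi_k$ is surjective and its image has dimension $2^kD(n,k)$.*

**Theorem 1.2** ([3], [4]; see also [9, Introduction]).

1. $\operatorname{End}^\cdot_{\mathcal B_k}(W)=\Theta(\mathcal U_n)$.
2. *If $\lambda$ is a restricted $p$-strict partition of $k$, then there is a simple polynomial $G_k$-module $L(\lambda)$ of highest weight $\lambda$, and $(1^k)$ is one of its weights.*

In (1), the left side is identified in [3] with the dual of the degree $k$ part of $F[M_{n,n}]$. The algebra $\mathcal U_n$ maps onto this dual, because no nonzero function on $G_n$ is killed by all distributions.

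### D. Invariants of pairs of matrices

Fix $b\ge1$ and put $S_a=F[M_{b,a}]$. This is the supersymmetric algebra of the $G_a$-module $U_a=V_a^{\oplus b}$.

For $0\le n\le a$, let $R_{n,a}$ be the algebra of functions $f(X,Y)$ on $M_{b,n}\times M_{n,a}$ such that
$$
f(XZ,Y)=f(X,ZY)\qquad(Z\in M_{n,n}).\tag{1.2}
$$
By density, these are the $G_n$-invariants. The group $G_a$ acts on $R_{n,a}$ through $Y$. Define a $G_a$-equivariant homomorphism and an ideal by
$$
\mu_{n,a}:S_a\to R_{n,a},\qquad \mu_{n,a}(f)(X,Y)=f(XY),\qquad J_{n,a}=\ker\mu_{n,a}.
$$
Padding matrices with zeros gives a restriction map $\rho:R_{n,a}\to R_{n-1,a}$, and $\rho\mu_{n,a}=\mu_{n-1,a}$. We put $R_{-1,a}=0$ and $J_{-1,a}=S_a$.

For $n\le c\le a$, the functor $e_c$ takes $\mu_{n,a}$ to $\mu_{n,c}$. By (1.2), $\mu_{n,n}$ is bijective, with inverse $f\mapsto f(X,I_n)$. Hence
$$
e_nJ_{n,a}=0,\qquad e_n\operatorname{coker}\mu_{n,a}=0.\tag{1.3}
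$$

Now let $a=b\ge\max(n,k)$. Call a function **multilinear** if it is linear in each of the first $k$ rows and the first $k$ columns, and independent of the others. For $f(X,Y)$, this refers to the rows of $X$ and the columns of $Y$. Such functions $f(X,Y)$ form the module $V^{\otimes k}\otimes V^{*\otimes k}=\operatorname{End}(W)$.

The even and odd parts of the product of a row and a column correspond to $1$ and to a nonzero multiple of $\tau$. So the $2^kk!$ multilinear monomials of $S_a$ map, up to nonzero scalars, to the operators $\Psi_k(\tau_{i_1}\cdots\tau_{i_j}\sigma)$. Thus *the multilinear part of $\mu_{n,a}$ is $\Psi_k$.*

### E. Induction

For $n\le a$, put $Y_0=(I_n\ \ 0)\in M_{n,a}$. Let $P\subset G_a$ consist of the matrices $\left(\begin{smallmatrix}g&0\\ *&*\end{smallmatrix}\right)$ with $g\in G_n$. We regard $G_n$-modules as $P$-modules through $g$.

For a $P$-module $E$, put $H^j(E)=R^j\operatorname{ind}_P^{G_a}E$. So $H^0(E)$ consists of the morphisms $\phi:G_a\to E$ with $\phi(xh)=x\phi(h)$ for $x\in P$. For a $G_a$-module $M$ we have the tensor identity $H^j(M\otimes E)=M\otimes H^j(E)$.

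Let $\mathrm{Gr}$ be the ordinary Grassmannian of $n$-dimensional quotients of $F^a$, with tautological subbundle $\mathcal R$ and quotient bundle $\mathcal Q$. We use the following result of [1, §2]; see [10] for the structure of the quotient superscheme.

*If $E$ is finite dimensional, then $H^j(E)$ is the $j$-th cohomology of a sheaf on $\mathrm{Gr}$. This sheaf has a finite filtration, equivariant for the even subgroup, whose factors are the homogeneous vector bundles with fibres $E\otimes\bigwedge^t(\mathfrak g_{\bar1}/\mathfrak p_{\bar1})^*$, $t\ge0$.*

Here $\mathfrak g$ and $\mathfrak p$ are the Lie superalgebras of $G_a$ and $P$. The bundle with fibre $(\mathfrak g_{\bar1}/\mathfrak p_{\bar1})^*$ is $\mathcal R\otimes\mathcal Q^*$.

### F. Regularity

For a nonnegatively graded $S_a$-module $N$, put $T_i(N)=\operatorname{Tor}_i^{S_a}(F,N)$. This is the homology of the Koszul complex $K_i(N)=\bigwedge^iU_a\otimes N$, where $\bigwedge^i$ denotes super-alternating tensors. If $P$ or $G_a$ acts compatibly on $N$, it acts on this complex.

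We write $\operatorname{reg}N\le r$ if, for every $i$, the space $T_i(N)$ vanishes in degrees greater than $r+i$. We need three standard facts.

- The condition is preserved by extensions.
- If $r\ge0$ and $\operatorname{reg}(S_a/J)\le r-1$, then $\operatorname{reg}J\le r$.
- The condition is preserved when an $S_n$-module is regarded as an $S_a$-module by letting the new variables act as zero. This follows from the Künneth formula.

## 2. Two estimates

Put
$$
\kappa(c)=\sum_{i=1}^c\min(i,p),\qquad \beta_n(c)=\binom{n+1}2+n(c-n)\quad(c\ge n).
$$
Then
$$
\beta_\ell(n)<\beta_n(n)\quad(\ell<n),\qquad\quad \kappa(c)\ge\beta_n(c)+(c-n)\quad(n<p,\ c\ge n).\tag{2.1}
$$

The first estimate is the easy half of the classification of simple modules in [4].

**Lemma 2.1.** *A simple nonnegative $G_a$-module $L$ satisfies $|L|\ge\kappa(l(L))$.*

*Proof.* Put $c=l(L)$. The $G_c$-module $e_cL$ is killed by $e_{c-1}$. By symmetry, all entries of all its weights are positive. Let $\lambda$ be its lexicographically largest weight, and let $v\neq0$ have weight $\lambda$. Then $\lambda_1\ge\dots\ge\lambda_c\ge1$.

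Suppose $\lambda_i=\lambda_{i+1}$, and let $\alpha_i$ be the $i$-th simple root. Neither $\lambda+\alpha_i$ nor its reflection $\lambda-\alpha_i$ is a weight. So the odd root vectors for $\pm\alpha_i$ both kill $v$. Their bracket acts on $v$ by $\pm(\lambda_i+\lambda_{i+1})$, whence $p\mid\lambda_i$. Descending induction on $i$ now gives $\lambda_i\ge\min(c+1-i,p)$. ∎

**Lemma 2.2.** *Let $M$ be a nonnegative $G_a$-module, and let $N$ be a nonnegative $G_n$-module with $e_{n-1}N=0$. Let $E$ be a finite dimensional $P$-subquotient of $M\otimes N$. Then $H^j(E)$ is finite dimensional and nonnegative. If $e_cH^j(E)\ne0$, then*
$$
c\ge n\qquad\text{and}\qquad j\le\beta_n(c)-\beta_n(n).
$$

*Proof.* The weights of $E$ are nonnegative, and their first $n$ entries are positive. Let $\mathcal E$ be any homogeneous bundle on $\mathrm{Gr}$ whose fibre has these two properties, and put
$$
\mathcal F=\mathcal E\otimes\textstyle\bigwedge(\mathcal R\otimes\mathcal Q^*).
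$$
By §1, **E**, it suffices to prove the assertions for $H^j(\mathrm{Gr},\mathcal F)$. We use induction on $s=a-n$. If $s=0$, then $\mathrm{Gr}$ is a point and they are clear.

Let $s>0$. Let $\mathbb G_m$ scale the last basis vector of $F^a$, and call its weights *heights*. Let $\mathcal Z\subset\mathrm{Gr}$ be the locus where $\mathcal R\subset F^{a-1}$, and let $\mathcal Y$ be its complement.

The open set $\mathcal Y$ is a vector bundle over the Grassmannian $\mathrm{Gr}'$ of $n$-dimensional quotients of $F^{a-1}$. The zero section is fixed pointwise, and the linear functions on the fibres have height $1$. Along $\mathrm{Gr}'$ the bundle $\mathcal Q$ has height $0$, so $\mathcal F$ has heights $\ge0$. Expand sections along the zero section. We find that $H^j(\mathcal Y,\mathcal F)$ has heights $\ge0$, and that its part of height $0$ is $H^j(\mathrm{Gr}',\mathcal F')$. Here $\mathcal F'$ is the part of height $0$ of $\mathcal F|_{\mathrm{Gr}'}$. It has the same form as $\mathcal F$, with $a-1$ in place of $a$.

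The locus $\mathcal Z$, if nonempty, is smooth of codimension $s$ and is fixed pointwise. Its normal bundle $\mathcal N$ has height $1$. Along $\mathcal Z$, the bundle $\mathcal R$ has height $0$, and $\mathcal Q$ is the sum of a line of height $1$ and a bundle of height $0$. Hence $\mathcal E$ has heights $\ge1$ there, and the exterior algebra has heights $\ge-s$.

The only nonzero local cohomology sheaf of $\mathcal F$ along $\mathcal Z$ is the $s$-th. It has an exhaustive increasing filtration with factors
$$
\mathcal F|_{\mathcal Z}\otimes\det\mathcal N\otimes(\operatorname{Sym}^t\mathcal N^*)^*,\qquad t\ge0 .
$$
All their heights are at least $1-s+s=1$. Therefore $H^*_{\mathcal Z}(\mathrm{Gr},\mathcal F)$ has positive heights.

By the long exact sequence, $H^j(\mathrm{Gr},\mathcal F)$ has heights $\ge0$, and so is nonnegative by symmetry. The same sequence gives
$$
e_{a-1}H^j(\mathrm{Gr},\mathcal F)=H^j(\mathrm{Gr}',\mathcal F').
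$$
The last assertion follows by induction when $c<a$. When $c=a$, it follows from $\dim\mathrm{Gr}=n(a-n)=\beta_n(a)-\beta_n(n)$. ∎

## 3. The fundamental theorems for $Q(n)$

In this section we assume $0\le n<p$ and $a\ge n$. Put
$$
N=J_{n-1,n}\subset S_n .
$$
We have $e_{n-1}N=0$. The surjection $S_a\to S_n$, $f\mapsto f(XY_0)$, is $P$-equivariant and makes $N$ an $S_a$-module. By the tensor identity, each $H^j(N)$ is then a graded $S_a$-module with a compatible action of $G_a$.

**Proposition 3.1.** *Assume that $\operatorname{reg}N\le\beta_n(n)$. Then $H^j(N)=0$ for $j>0$. Every composition factor $L$ of $T_i(H^0(N))$ is nonnegative and satisfies*
$$
n\le l(L)\le n+i,\qquad |L|\le\beta_n(l(L))+i.\tag{3.1}
$$

*Proof.* Regard $K_\bullet(N)$ as a complex of $P$-modules, with $K_i$ in cohomological degree $-i$. In each internal degree it is a finite complex of finite dimensional modules. Let $\mathbb H^s$ be its hypercohomology for the functor $\operatorname{ind}_P^{G_a}$. There are two spectral sequences of graded $G_a$-modules,
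$$
H^j(T_i(N))\Rightarrow\mathbb H^{j-i},\qquad T_i(H^j(N))\Rightarrow\mathbb H^{j-i},
$$
where the second uses the tensor identity.

Let $L$ be a composition factor of $\mathbb H^s$, of degree $k$. By the first spectral sequence, $L$ occurs in $H^j(E)$, where $E$ is the degree $k$ part of $T_i(N)$ and $j-i=s$. Since $E\ne0$, we have $k\le\beta_n(n)+i$.

Now $E$ is a subquotient of $\bigwedge^iU_a\otimes N$, so Lemma 2.2 applies. Thus $L$ is nonnegative, its length $c$ is at least $n$, and $j\le\beta_n(c)-\beta_n(n)$. Together with Lemma 2.1 and (2.1), this gives
$$
\beta_n(c)+(c-n)\ \le\ \kappa(c)\ \le\ k\ \le\ \beta_n(c)-s.\tag{3.2}
$$
In particular $0\le c-n\le-s$. So $\mathbb H^s=0$ for $s>0$.

The groups $H^j(N)$ vanish for $j>\dim\mathrm{Gr}$. Suppose that $j>0$ is maximal with $H^j(N)\ne0$. By the graded Nakayama lemma, $T_0(H^j(N))\ne0$. No nonzero differential of the second spectral sequence enters or leaves this term. Hence $\mathbb H^j\ne0$, a contradiction.

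The second spectral sequence therefore degenerates, and $T_i(H^0(N))=\mathbb H^{-i}$. So (3.1) follows from (3.2). ∎

**Theorem 3.2.** *Let $n<p$ and $a\ge n$.*

1. *We have $\operatorname{reg}N\le\beta_n(n)$. Moreover $J_{n-1,a}/J_{n,a}\cong H^0(N)$, compatibly with the actions of $S_a$ and $G_a$.*
2. *The map $\mu_{n,a}$ is surjective. That is, the $Q(n)$-invariants of $(X,Y)$ are generated by the even and odd parts of the entries of $XY$.*
3. *The ideal $J_{n,a}$ is generated in degree $\binom{n+2}2$.*

*Proof.* We prove (1) and (2) by induction on $n\ge0$, for all $a$ simultaneously.

The module $S_n/N$ has a filtration with factors $J_{\ell-1,n}/J_{\ell,n}$, $0\le\ell<n$. Apply the induction hypothesis and Proposition 3.1 to the pair $(\ell,n)$. Since simple nonnegative $G_n$-modules have length at most $n$, the $\ell$-th factor has regularity at most $\beta_\ell(n)$. By (2.1), this is at most $\beta_n(n)-1$. Hence $\operatorname{reg}N\le\beta_n(n)$, and Proposition 3.1 applies to $(n,a)$.

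Define
$$
\iota:R_{n,a}\to H^0(S_n),\qquad \iota(f)(h)=f(\,\cdot\,,Y_0h).
$$
By (1.2), $\iota(f)$ satisfies the required $P$-equivariance condition. The map $\iota$ commutes with $S_a$ and $G_a$. It is injective because $G_a$ is dense in $M_{a,a}$.

For $X'\in M_{b,n-1}$ and $Y'\in M_{n-1,n}$, equation (1.2) gives
$$
f(X'Y',Y)=\rho(f)(X',Y'Y).
$$
So if $\rho(f)=0$, then $f$ lies in $N\otimes F[M_{n,a}]$. We obtain maps
$$
J_{n-1,a}\xrightarrow{\ \mu_{n,a}\ }\ker\rho\xrightarrow{\ \iota\ }H^0(N).\tag{3.3}
$$
Let $C$ be the cokernel of their composite. We shall show that $C=0$.

First we claim that an element $\phi\in e_nH^0(N)$ is determined by $\phi(1)$. For a scalar $t$, put
$$
u(B)=\begin{pmatrix}I&B\\0&I\end{pmatrix},\qquad h_t=\begin{pmatrix}I&0\\0&tI\end{pmatrix},
$$
where the upper left blocks have size $n$. The element $h_t\in P$ fixes $\phi$ and acts trivially on $N$. Also $u(B)h_t=h_tu(tB)$. Hence $\phi(u(B))=\phi(u(tB))$ for all $t\ne0$, and so $\phi(u(B))=\phi(1)$. The products $xu(B)$ with $x\in P$ form a schematically dense open subscheme of $G_a$. This proves the claim.

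Now let $\phi\in e_nH^0(N)$. Then $f=\phi(1)$ lies in $N=e_nJ_{n-1,a}$. The image of $f$ under (3.3) lies in $e_nH^0(N)$ and takes the value $f$ at $1$. By the claim it equals $\phi$. Therefore $e_nC=0$.

On the other hand, $T_0(C)$ is a quotient of $T_0(H^0(N))$. By (3.1) its composition factors have length $n$, so none of them is killed by $e_n$. Hence $T_0(C)=0$, and $C=0$.

The composite (3.3) is thus surjective with kernel $J_{n,a}$, which proves (1). Since $\iota$ is injective, we also get $\mu_{n,a}(J_{n-1,a})=\ker\rho$. The map $\rho\mu_{n,a}=\mu_{n-1,a}$ is surjective, by induction if $n>0$ and trivially if $n=0$. This proves (2).

For (3), let $L$ be a composition factor of $T_0(J_{n,a})=T_1(S_a/J_{n,a})$. By (1.3), $l(L)\ge n+1$. Also $L$ occurs in $T_1(J_{\ell-1,a}/J_{\ell,a})$ for some $\ell\le n$, so $l(L)\le\ell+1$ by (3.1). Thus $\ell=n$ and $l(L)=n+1$. By Lemma 2.1 and (3.1),
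$$
\kappa(n+1)\le|L|\le\beta_n(n+1)+1.
$$
Both bounds equal $\binom{n+2}2$. ∎

## 4. The duality of $\mathcal A_k$ and $Q(n)$

Let $n,k\ge1$. If $n<p$, then $\kappa(n+1)=\binom{n+2}2$. If $n\ge p$, then
$$
\kappa(n+1)=p(n+1)-\binom p2<\binom{n+2}2 .
$$

**Lemma 4.1.** *Let $a\ge\max(n,k)$ and $\omega=(1^k,0^{a-k})$. Suppose that a finite dimensional polynomial $G_a$-module $L$ has $\omega$ as a weight and satisfies $e_nL=0$. Then $\Psi_k$ is not injective.*

*Proof.* Take $b=a$. Choose a homogeneous vector $v$ of weight $\omega$. Choose a homogeneous linear form $v^*$ which vanishes on the other weight spaces and has $v^*(v)=1$. The matrix coefficient $f(Z)=v^*(Zv)$ is a multilinear element of $S_a$, and $f(I_a)=1$.

If $X\in M_{a,n}$ and $Y\in M_{n,a}$, then $XY$ factors through the matrix $\operatorname{diag}(I_n,0)$. This matrix acts on $L$ as the projection onto $e_nL=0$. So $f\in J_{n,a}$, and the lemma follows from §1, **D**. ∎

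**Lemma 4.2.** *If $\Psi_{k+1}$ is surjective, then so is $\Psi_k$.*

*Proof.* Let $\operatorname{str}:\operatorname{End}(W\otimes V)\to\operatorname{End}(W)$ be the partial supertrace. It is a map of $\operatorname{End}(W)$-bimodules. It sends $1$ and $\tau_{k+1}$ to $0$, and $\sigma_k$ to $1$. Since
$$
\mathcal B_{k+1}=\mathcal B_k+\mathcal B_k\tau_{k+1}+\mathcal B_k\sigma_k\mathcal B_k,
$$
it maps the image of $\Psi_{k+1}$ into the image of $\Psi_k$.

Let $f\in\operatorname{End}^\cdot_{G_n}(W)$. By hypothesis $(f\otimes1)\sigma_k$ lies in the image of $\Psi_{k+1}$. Its partial supertrace is $f$. ∎

**Theorem 4.3.**

1. *$\Psi_k$ is injective if and only if $k<\kappa(n+1)$.*
2. *$\Psi_k$ is surjective if and only if (0.1) holds. In that case its image has dimension $2^kD(n,k)$.*
3. *If $n<p$ and $k\ge\delta=\binom{n+2}2$, then $\ker\Psi_k$ is the two-sided ideal of $\mathcal B_k$ generated by $\ker\Psi_\delta$.*

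*Proof.* By (1.3), the composition factors of the kernel and cokernel of $\mu_{n,a}$ have length at least $n+1$. By Lemma 2.1 they have degree at least $\kappa(n+1)$. So $\Psi_k$ is bijective for $k<\kappa(n+1)$.

The partition $\lambda$ with parts $\lambda_i=\min(n+2-i,p)$, $1\le i\le n+1$, is a restricted $p$-strict partition of $\kappa(n+1)$. Every weight of $L(\lambda)$ is dominated by $\lambda$, so $e_nL(\lambda)=0$. By Theorem 1.2 (2) and Lemma 4.1, $\Psi_k$ is not injective for $k=\kappa(n+1)$. Since $\ker\Psi_k\subset\ker\Psi_{k+1}$, this proves (1).

On multilinear functions, both the map $\mu_{n,a}$ and the equations (1.2) are given by integer matrices which do not depend on the field. Ranks cannot increase under reduction modulo $p$. So Theorem 1.1 gives
$$
\dim\Psi_k(\mathcal B_k)\ \le\ 2^kD(n,k)\ \le\ \dim\operatorname{End}^\cdot_{G_n}(W).\tag{4.1}
$$
This proves the dimension formula whenever $\Psi_k$ is surjective.

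If $n<p$, surjectivity for all $k$ follows from Theorem 3.2 (2). Let $n\ge p$ and $k=\kappa(n+1)$. Then $D(n,k)=k!$, while $\dim\Psi_k(\mathcal B_k)<2^kk!$ by (1). By (4.1), $\Psi_k$ is not surjective. By Lemma 4.2, it is not surjective for any larger $k$. This proves (2).

Finally let $n<p$. By Theorem 3.2 (3), the multilinear part of $J_{n,a}$ is spanned by products $fg$. Here $f\in J_{n,a}$ is multilinear in some $\delta$ rows and $\delta$ columns, and $g$ is a multilinear monomial in the remaining $k-\delta$ rows and columns. Permuting rows and columns corresponds to multiplying by $\mathfrak S_k$ on the two sides. So these products lie in $\mathcal B_k(\ker\Psi_\delta)\mathcal B_k$, which proves (3). ∎

We now pass to Yamaguchi's subspaces. Put $r=\lfloor k/2\rfloor$ and $\zeta_i=\sqrt{-1}\,\tau_{2i-1}\tau_{2i}$ for $1\le i\le r$. For $\varepsilon\in(\mathbb Z/2\mathbb Z)^r$, put
$$
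W^\varepsilon=\{w\in W\ ;\ \zeta_iw=(-1)^{\varepsilon_i}w\ \ (1\le i\le r)\}.
$$
Let $\Psi^\varepsilon$ and $\Theta^\varepsilon$ denote the actions of $\mathcal A_k$ and $\mathcal U_n$ on $W^\varepsilon$. Put $\mathcal C=F$ if $k$ is even, and $\mathcal C=F\oplus F\tau_k\cong\mathcal C_1$ if $k$ is odd.

**Theorem 4.4.** *For every $\varepsilon$ the following hold.*

1. *For all $n$ and $k$, we have $\operatorname{End}^\cdot_{\mathcal A_k}(W^\varepsilon)=\mathcal C\mathbin{\dot\otimes}\Theta^\varepsilon(\mathcal U_n)$.*
2. *We have $\operatorname{End}^\cdot_{\mathcal U_n}(W^\varepsilon)=\mathcal C\mathbin{\dot\otimes}\Psi^\varepsilon(\mathcal A_k)$ if and only if*
$$
n<p\qquad\text{or}\qquad k<p(n+1)-\binom p2 .
$$
*In that case $\dim\Psi^\varepsilon(\mathcal A_k)=D(n,k)$.*
3. *$\mathcal A_k$ acts faithfully on $W^\varepsilon$ if and only if $k<\kappa(n+1)$. If $n<p$ and $k\ge\delta=\binom{n+2}2$, the annihilator of $W^\varepsilon$ in $\mathcal A_k$ is generated by $\mathcal A_\delta\cap\ker\Psi_\delta$.*

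*Proof.* Suppose that a superalgebra $B$ contains an odd involution $\tau$. The map $x\mapsto(-1)^{|x|}\tau x\tau$ is an involution of $B$, and left multiplication by $\tau$ interchanges its two eigenspaces. So $B=B'\oplus\tau B'$, where $B'$ is the supercentralizer of $\tau$. By induction on $m$:

$(*)$ If $B$ contains $\mathcal C_m$, then $B=\mathcal C_m\mathbin{\dot\otimes}B'$, where $B'$ is the supercentralizer of $\mathcal C_m$ in $B$.

Apply this to $\mathcal C_{2r}\subset\operatorname{End}(W)$, and write $\operatorname{End}(W)=\mathcal C_{2r}\mathbin{\dot\otimes}B'$. The projection onto $W^\varepsilon$ is
$$
\pi=\prod_{i=1}^r\tfrac12\bigl(1+(-1)^{\varepsilon_i}\zeta_i\bigr),
$$
and $\pi\mathcal C_{2r}\pi=F\pi$. Hence restriction to $W^\varepsilon$ is an isomorphism $B'\cong\operatorname{End}(W^\varepsilon)$.

The algebra $B'$ contains $\mathcal C$ and the images of $\mathcal A_k$ and $\mathcal U_n$. So $(*)$ and (1.1) give
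$$
\operatorname{End}^\cdot_{\mathcal U_n}(W)=\mathcal C_{2r}\mathbin{\dot\otimes}\operatorname{End}^\cdot_{\mathcal U_n}(W^\varepsilon),\qquad
\Psi_k(\mathcal B_k)=\mathcal C_{2r}\mathbin{\dot\otimes}\mathcal C\mathbin{\dot\otimes}\Psi^\varepsilon(\mathcal A_k).
$$
In particular $\ker\Psi_k=\mathcal C_k\mathbin{\dot\otimes}\ker\Psi^\varepsilon$. Thus (2) and (3) follow from Theorem 4.3.

The supercentralizer of $\mathcal C$ and $\mathcal A_k$ in $B'$ is $\operatorname{End}^\cdot_{\mathcal B_k}(W)$. By Theorem 1.2 (1), this is $\Theta(\mathcal U_n)$. Applying $(*)$ to $\mathcal C\subset\operatorname{End}^\cdot_{\mathcal A_k}(W^\varepsilon)$ gives (1). ∎

*Remark.* In [2, §4], fullness of the natural functor from the oriented Brauer–Clifford supercategory to $Q(n)$-modules is reduced to surjectivity of all the $\Psi_k$. By Theorem 4.3, this functor is full exactly when $n<p$. When (0.1) fails, we do not describe the additional endomorphisms.

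## 5. The general linear supergroup

Let $m\ge n\ge1$, and consider
$$
\Phi_k:F\mathfrak S_k\to\operatorname{End}_{GL(m|n)}\bigl((F^{m|n})^{\otimes k}\bigr).
$$
Let $r_p(m,n)$ be the largest $k$ for which $\Phi_k$ is injective. It is computed in [6, Th. A], and the formula there gives $r_p(m,n)\le mn+p-1$. By [6, Th. B], $\Phi_k$ is not surjective for $r_p(m,n)<k\le m+n+mn$.

**Theorem 5.1.** *$\Phi_k$ is surjective if and only if $m+n<p$ or $k\le r_p(m,n)$.*

Fix $d=m-n$ and redefine the notation as follows. Put $V_a=F^{d+a|a}$ and $G_a=GL(V_a)$, with bases ordered compatibly with $V_0\subset V_1\subset\cdots$. Let $M_{a,c}$ be the superspace of even supermatrices with $d+a|a$ rows and $d+c|c$ columns. The functor $e_c$ selects the weights supported on $V_c$. Weights have $d+a$ even and $a$ odd coordinates, and each of these two sets is permuted by its symmetric group.

The definitions of §1, **D**–**F** carry over, with $I_n$ the identity of $V_n$ and block matrices taken relative to $V_n\subset V_a$. Now $U_a$ is a sum of copies of $V_a$ and its parity shift. Multilinearity refers to the first $k$ even rows and columns, and the multilinear part of $\mu_{n,a}$ is $\Phi_k$. Put
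$$
\kappa(c)=\sum_{i=1}^c\min(d+2i-1,\,p),\qquad\beta_n(c)=n(d+n)+(d+2n)(c-n).
$$
Then (2.1) holds, with the condition $n<p$ replaced by $d+2n<p$.

**Lemma 5.2.** *With these definitions, Lemmas 2.1 and 2.2 remain true for all $0\le n\le a$.*

*Proof.* For Lemma 2.1, let $M\ne0$ be a finite dimensional nonnegative $G_c$-module, of a single degree, with $e_{c-1}M=0$. We show by induction on $c$ that this degree is at least $\kappa(c)$. The case $c=0$ is trivial.

Let $c\ge1$ and $x=d+c$. For every weight $(\lambda|\nu)$ of $M$, all the sums $\lambda_i+\nu_j$ are positive, by symmetry. Let $t$ be the largest such sum over all weights. We claim that $t\ge\min(x+c-1,p)$.

Suppose $t<p$. Then none of these sums vanishes in $F$. So each odd reflection changes the highest weight of a simple submodule of $M$ by subtracting the reflecting root [5, §4]. Let $(\lambda|\nu)$ be its highest weight for the standard Borel subgroup.

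Moving the last even coordinate past all $c$ odd coordinates lowers $\lambda_x$ by $c$. Hence $\lambda_1\ge\lambda_x\ge c$. Moving instead the first odd coordinate past the last $x-1$ even coordinates gives a weight with entries $\lambda_1$ and $\nu_1+x-1$. So $t\ge c+x-1$, which proves the claim.

The weight spaces with $\lambda_x+\nu_c=t$ form a nonzero $G_{c-1}$-module which is killed by $e_{c-2}$. Its degree is that of $M$ minus $t$. Since $x+c-1=d+2c-1$, the induction is complete.

For Lemma 2.2, put $s=a-n$. Now $\mathrm{Gr}=\mathrm{Gr}_0\times\mathrm{Gr}_1$ is a product of Grassmannians of quotients of ranks $d+n$ and $n$. Its dimension is $(d+2n)s=\beta_n(a)-\beta_n(n)$. The subbundles $\mathcal R_0,\mathcal R_1$ both have rank $s$, and
$$
\mathcal F=\mathcal E\otimes\textstyle\bigwedge(\mathcal R_0\otimes\mathcal Q_1^*\oplus\mathcal R_1\otimes\mathcal Q_0^*).
$$
The weights of the fibre of $\mathcal E$ are nonnegative. None of them vanishes at both an even and an odd coordinate of $V_n$. We again use induction on $s$, the case $s=0$ being clear. Write $\mathrm{Gr}_i=\mathcal Y_i\sqcup\mathcal Z_i$ as before.

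First let $\mathbb G_m$ scale only the last even basis vector. The computation in Lemma 2.2 gives heights $\ge0$ for the open stratum $\mathcal Y_0\times\mathrm{Gr}_1$. For the closed stratum $\mathcal Z_0\times\mathrm{Gr}_1$ it gives heights $\ge0-s+s=0$. The same holds for the last odd basis vector. So $H^j(\mathrm{Gr},\mathcal F)$ is nonnegative.

Next let $\mathbb G_m$ scale both of these vectors, and use the four product strata. As before, the heights in the cohomology with supports in a stratum are bounded below by those of $\mathcal F\otimes\det\mathcal N$ on its fixed locus. Here $\mathcal N$ is the normal bundle of the stratum.

- The open stratum has heights $\ge0$. Its part of height $0$ is the cohomology of a bundle of the same form for $a-1$.
- On the fixed locus of $\mathcal Z_0\times\mathcal Y_1$, each of $\mathcal Q_0$ and $\mathcal R_1$ has one line of height $1$, while $\mathcal Q_1$ and $\mathcal R_0$ have height $0$. So only $s-1$ generators of the exterior algebra have height $-1$, and the bound is $-(s-1)+s=1$. The stratum $\mathcal Y_0\times\mathcal Z_1$ is treated symmetrically.
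- On $\mathcal Z_0\times\mathcal Z_1$, the bundle $\mathcal E$ has heights $\ge1$, and the bound is $1-2s+2s=1$.

Thus only the open stratum contributes to $e_{a-1}H^j(\mathrm{Gr},\mathcal F)$. The induction ends as in Lemma 2.2. ∎

*Proof of Theorem 5.1.* The proofs of Proposition 3.1 and Theorem 3.2 (1), (2) use only §1, **D**–**F**, the two lemmas of §2, and (2.1). They therefore apply unchanged when $d+2n=m+n<p$. In this case $\Phi_k$ is surjective for all $k$.

The proofs of Lemmas 4.1 and 4.2 also apply. In the latter we omit $\tau_{k+1}$, and $\operatorname{str}(1)=m-n$.

Suppose that $\Phi_k$ is not surjective. The degree $k$ part of $\operatorname{coker}\mu_{n,a}$ is then a polynomial module with $\omega$ as a weight, and it is killed by $e_n$. By Lemma 4.1, $\Phi_k$ is not injective. Hence $\Phi_k$ is surjective for $k\le r_p(m,n)$.

Finally let $m+n\ge p$. Then $r_p(m,n)+1\le mn+p\le m+n+mn$. By [6, Th. B], $\Phi_k$ is not surjective for $k=r_p(m,n)+1$. By Lemma 4.2, it is not surjective for any larger $k$. ∎
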